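\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pj}{\mathcal P_j}
\DeclareMathOperator{\crit}{cr}

\title{Counting critical points by copying intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$ generates
an algebra under application and composition. Dougherty proved that the number
of critical points of members of this algebra below the $n$th term of the
critical sequence of $j$ eventually exceeds every primitive recursive function
of $n$. We give a short proof, which counts disjoint images of one fixed
interval of ordinals and needs a single induction.

Repeated with functionals of finite type, the argument gives every level of the
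fast-growing hierarchy below $\varepsilon_0$ as a lower bound. This covers
Dougherty's sharper asymptotic estimates, and also reproves Qi's theorem that
the counting function dominates the provably total functions of Peano
arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a limit ordinal $\lambda$ and an elementary embedding
$j\colon V_\lambda\to V_\lambda$ other than the identity. Two elementary
embeddings $a,b$ of $V_\lambda$ into itself have a composition $a\circ b$ and
an \emph{application}
$a(b)=\bigcup_{\alpha<\lambda}a(b\restriction V_\alpha)$, and both are again
elementary. We write $\Pj$ for the closure of $\{j\}$ under these operations.
Each $b\in\Pj$ is strictly increasing on ordinals and has a \emph{critical
point} $\crit b$, the first ordinal that it moves. By elementarity
(see Laver~\cite{La1}),
\begin{equation}\label{rules}
 a(b)(a(\alpha))=a(b(\alpha)),\qquad \crit(a(b))=a(\crit b).
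\end{equation}
No other set theory will be needed.

Put $\kappa_0=\crit j$ and $\kappa_{n+1}=j(\kappa_n)$, and let $F(n)$ count the
ordinals below $\kappa_n$ which are critical points of members of $\Pj$. Laver
and Steel showed that $F(n)$ is finite~\cite{La2}. Our purpose is to give a
simple proof of the following lower bound. Here $f$ \emph{dominates} $g$ if
$f(m)>g(m)$ for all sufficiently large $m$.

\begin{theorem}[Dougherty~\cite{Do}]\label{main}
The function $F$ dominates every primitive recursive function.
\end{theorem}

Growth will be measured by the functions
\[
 f_0(m)=m+1,\qquad f_{n+1}(m)=f_n^{\,m+1}(m),
\]
where an exponent on a map denotes iterated composition. The one classical
fact used in the proof is that every primitive recursive function of one
variable is dominated by some $f_n$ (see \cite{Ro,SW}).

Dougherty's proof builds a two-dimensional array of embeddings. Four lemmas
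produce its columns from one another, the last by a double induction. A fifth
turns the first column into critical points, and another double induction
compares the column lengths with the Ackermann hierarchy. Dougherty and
Jech~\cite{DJ} used the theorem to show that the algebraic form of the
Laver--Steel theorem is unprovable in primitive recursive arithmetic;
Dehornoy~\cite{De} surveys the subject. Recently Qi~\cite{Qi} proved the much
stronger result that $F$ dominates every provably total computable function of
Peano arithmetic. That proof develops a calculus of finite diagrams of
embeddings, called basic Laver patterns.

We borrow from both proofs. The embeddings $j^{[r]}$ below, and the method of
moving a whole list of embeddings by means of \eqref{rules}, come
from~\cite{Do}. Lemma~\ref{copy} is adapted from the idea behind Qi's
operation $E$ \cite[Section~2]{Qi}, in which a list of embeddings with low
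critical point is moved upward and then used to copy part of a pattern. What we
add is a different quantity to count and an induction hypothesis that is
preserved by copying. With these, no array or pattern has to be recorded, and
the recursion that appears is the one defining $f_n$.

Section~2 contains the whole proof of Theorem~\ref{main}. Section~3 is a
supplement, which obtains from the same lemma the asymptotic estimates of
\cite[Sections 2 and~3]{Do} and Qi's theorem. The numerical bounds for small
arguments in \cite{Do,Qi}, such as those on $F(4)$, are not treated here.

\section{The main construction}

From now on an \emph{embedding} is a member of $\Pj$ or the identity; this
class is still closed under both operations. By \eqref{rules} and induction on
terms, no embedding moves an ordinal below $\kappa_0$. Hence, by
\eqref{rules} again, $a(b)$ fixes every ordinal below $a(\kappa_0)$. Define
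$j^{[0]}=j$ and $j^{[r+1]}=j(j^{[r]})$. By \eqref{rules}, $j^{[r]}$ fixes
$\kappa_i$ for $i<r$ and sends $\kappa_i$ to $\kappa_{i+1}$ for $i\ge r$.

A \emph{block} is an interval $[d(\kappa_0),d(\kappa_1))$, where $d$ is an
embedding. For $\alpha<\lambda$, let $N(\alpha)$ be the supremum of the sizes
of finite families of pairwise disjoint blocks contained in $\alpha$. The
function $N$ is nondecreasing, and
\begin{equation}\label{count}
 n\le N(\kappa_n)\le F(n).
\end{equation}
Indeed, $[\kappa_i,\kappa_{i+1})$ is the block given by $j^i$, and every block
begins with a critical point, namely $d(\kappa_0)=\crit(d(j))$.

Disjoint blocks can be converted into disjoint copies of other intervals.

\begin{lemma}\label{copy}
Suppose that an embedding $k$ sends $\kappa_0,\kappa_1,\delta$ to
$\alpha,\beta,\gamma$ respectively, and that $N(\delta)>m$. Then there are
embeddings $c_0,\dots,c_m$, each fixing every ordinal below $\alpha$, such that
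\[
 \alpha\le c_0(\alpha)<c_0(\beta)\le c_1(\alpha)<c_1(\beta)\le\dots
 \le c_m(\alpha)<c_m(\beta)\le\gamma.
\]
\end{lemma}

\begin{proof}
Since $N(\delta)>m$, there are embeddings $d_0,\dots,d_m$ with
\[
 \kappa_0\le d_0(\kappa_0)<d_0(\kappa_1)\le\dots
 \le d_m(\kappa_0)<d_m(\kappa_1)\le\delta.
\]
Let $c_i=k(d_i)$, which fixes every ordinal below $k(\kappa_0)=\alpha$. Apply
$k$ to these inequalities. By \eqref{rules}, it sends $d_i(\kappa_0)$ to
$c_i(\alpha)$ and $d_i(\kappa_1)$ to $c_i(\beta)$.
\end{proof}

\begin{proposition}\label{growth}
For all $n,m\in\omega$ and every embedding $e$ fixing $\kappa_0$ and
$\kappa_1$,
\[
 N(e(\kappa_2))>m\quad\text{implies}\quad N(e(\kappa_{n+3}))>f_n(m).
\]
\end{proposition}

\begin{proof}
We use induction on $n$, for all $e$ and $m$ at once. The case $n=0$ holds
because $[e(\kappa_2),e(\kappa_3))$ is one more block, given by $e\circ j^2$.

Assume the statement for $n$. Let $\alpha,\beta,\gamma$ be the images of
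$\kappa_2,\kappa_{n+3},\kappa_{n+4}$ under $e$, and suppose that
$N(\alpha)>m$. The embedding $t=(j^{[3]})^n\circ j^2$ sends
$\kappa_0,\kappa_1,\kappa_2$ to $\kappa_2,\kappa_{n+3},\kappa_{n+4}$. Since $e$
fixes $\kappa_0$ and $\kappa_1$, \eqref{rules} shows that $e(t)$ sends
$\kappa_0,\kappa_1,\alpha$ to $\alpha,\beta,\gamma$. Take $c_0,\dots,c_m$ from
Lemma~\ref{copy}, with $k=e(t)$ and $\delta=\alpha$.

As $\alpha\ge\kappa_2$, each $c_i\circ e$ fixes $\kappa_0$ and $\kappa_1$. The
induction hypothesis for $c_i\circ e$ says that, for every $p\in\omega$,
\[
 N(c_i(\alpha))>p\quad\text{implies}\quad N(c_i(\beta))>f_n(p).
\]
Start from $N(\alpha)>m$ and use this for $i=0,\dots,m$ in turn, following the
chain of inequalities in Lemma~\ref{copy}. Since $N$ is nondecreasing, we get
$N(\gamma)>f_n^{\,m+1}(m)=f_{n+1}(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The embedding $e=(j^{[2]})^m$ fixes $\kappa_0$ and $\kappa_1$ and sends
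$\kappa_i$ to $\kappa_{m+i}$ for $i\ge2$. So \eqref{count} and
Proposition~\ref{growth} give
\[
 F(m+n+3)>f_n(m)\qquad\text{for all }m,n\in\omega.
\]
If $g$ is primitive recursive, choose $n$ such that $f_n$ dominates
$m\mapsto g(2m)+g(2m+1)$. For all large $m$ we then have
\[
 F(2m+1)\ge F(2m)\ge F(m+n+3)>g(2m)+g(2m+1).
\]
Thus $F$ dominates $g$.
\end{proof}

It may help to say where the saving comes from. A block serves two purposes: it
contributes a critical point, and it carries an embedding $d$ that
Lemma~\ref{copy} can use to make a copy of a longer interval. The count reached
at $\alpha$ is therefore also the number of times that the previous stage can
be repeated above $\alpha$. Nothing has to be known about the inside of the
copies, because the induction hypothesis already covers every image of
$[\kappa_2,\kappa_{n+3})$ under an embedding fixing $\kappa_0$ and $\kappa_1$.
Gaps between the copies do no harm, so their endpoints never have to be
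matched.

\section{Using functionals in the main construction}

In Proposition~\ref{growth}, an ordinal guarantees a number, a pair of ordinals
guarantees a function, and Lemma~\ref{copy} iterates that function. We now let
longer sequences of ordinals guarantee functionals, which the same lemma will
iterate.

Let $T_0=\omega$, and let $T_{n+1}$ be the set of all maps from $T_n$ to $T_n$.
We write evaluation as juxtaposition, associated to the left. Thus, if
$\Phi_i\in T_i$ for $i\le n$, then $\Phi_n\Phi_{n-1}\cdots\Phi_0$ is a number.
Define $J_n\in T_n$ for $n\ge1$ by
\[
 J_1=f_0,\qquad
 J_{n+1}\Phi_n\Phi_{n-1}\cdots\Phi_0=(\Phi_n)^{\Phi_0+1}\Phi_{n-1}\cdots\Phi_0 .
\]

The next definition is a recursion on $n$, in the manner of Tait's
computability predicates~\cite{Ta}. A sequence $(\alpha_0,\dots,\alpha_n)$ of
ordinals below $\lambda$ \emph{supports} $\Phi\in T_n$ if
\[
 N(e(\alpha_n))>\Phi\,\Phi_{n-1}\cdots\Phi_0
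\]
whenever $e$ is an embedding fixing $\kappa_0$ and $\kappa_1$ and, for each
$i<n$, the sequence $(e(\alpha_0),\dots,e(\alpha_i))$ supports $\Phi_i\in T_i$.
Replacing each $d$ by $e\circ d$ in a family of disjoint blocks shows that
$N(e(\alpha))\ge N(\alpha)$. Hence $(\alpha)$ supports $m$ if and only if
$N(\alpha)>m$.

\begin{lemma}\label{support}
Let $s$ be a finite, possibly empty, sequence of ordinals below $\lambda$.
\begin{enumerate}
\item[(a)] If $(s,\alpha)$ supports $\Phi$, then so does its image under any
embedding fixing $\kappa_0$ and $\kappa_1$.
\item[(b)] If $(s,\alpha)$ supports $\Phi$ and $\alpha\le\beta<\lambda$, then
$(s,\beta)$ supports $\Phi$.
\item[(c)] If $(s,\alpha)$ supports $\Psi$ and $(s,\alpha,\beta)$ supports
$\Phi$, then $(s,\beta)$ supports $\Phi\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the embeddings fixing $\kappa_0$ and $\kappa_1$ are
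closed under composition, and (b) holds because $N$ is nondecreasing. For (c),
let $e$ fix $\kappa_0$ and $\kappa_1$, and let the nonempty initial segments of
$e(s)$ support $\Phi_0,\dots,\Phi_{n-1}$. By (a), $(e(s),e(\alpha))$ supports
$\Psi$. The assumption on $\Phi$ now gives
$N(e(\beta))>\Phi\Psi\Phi_{n-1}\cdots\Phi_0$.
\end{proof}

\begin{proposition}\label{iterators}
For each $n\ge1$, the sequence $(\kappa_2,\dots,\kappa_{n+2})$ supports $J_n$.
\end{proposition}

\begin{proof}
For $J_1$ this is the case $n=0$ of Proposition~\ref{growth}. Consider
$J_{n+1}$, where $n\ge1$. Let $e$ fix $\kappa_0$ and $\kappa_1$, write
$\alpha_i=e(\kappa_{i+2})$, and suppose that $(\alpha_0,\dots,\alpha_i)$
supports $\Phi_i$ for each $i\le n$. Put $m=\Phi_0$, so that $N(\alpha_0)>m$,
and put $s=(\alpha_0,\dots,\alpha_{n-2})$, which is empty if $n=1$.

By \eqref{rules}, $e(j^{n+1})$ sends $\kappa_0,\kappa_1,\alpha_0$ to
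$\alpha_{n-1},\alpha_n,\alpha_{n+1}$. Lemma~\ref{copy} gives embeddings
$c_0,\dots,c_m$ which fix $\kappa_0$, $\kappa_1$ and the entries of $s$, with
\[
 \alpha_{n-1}\le c_0(\alpha_{n-1})<c_0(\alpha_n)\le\dots
 \le c_m(\alpha_{n-1})<c_m(\alpha_n)\le\alpha_{n+1}.
\]
By Lemma~\ref{support}(a), each $(s,c_i(\alpha_{n-1}),c_i(\alpha_n))$ supports
$\Phi_n$. Start from the fact that $(s,\alpha_{n-1})$ supports $\Phi_{n-1}$,
and use parts (b) and (c) alternately along the chain. This shows that
$(s,\alpha_{n+1})$ supports $(\Phi_n)^{m+1}\Phi_{n-1}$. Taking the identity as
the embedding in the definition of support, we obtain
\[
 N(\alpha_{n+1})>(\Phi_n)^{m+1}\Phi_{n-1}\cdots\Phi_0
 =J_{n+1}\Phi_n\cdots\Phi_0.\qedhere
\]
\end{proof}

It remains to identify the functions obtained in this way. Let
$\xi<\varepsilon_0$ be a limit ordinal, and split off the last term of its
Cantor normal form to write $\xi=\eta+\omega^\rho$. Set
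$\xi[m]=\eta+\omega^\sigma\cdot(m+1)$ if $\rho=\sigma+1$, and
$\xi[m]=\eta+\omega^{\rho[m]}$ if $\rho$ is a limit. The hierarchy continues
with $f_{\xi+1}(m)=f_\xi^{\,m+1}(m)$, and $f_\xi(m)=f_{\xi[m]}(m)$ at limits.
Let $\tau_0=1$ and $\tau_{n+1}=\omega^{\tau_n}$; these ordinals are cofinal in
$\varepsilon_0$. The connection between this hierarchy and iteration
functionals is classical (see \cite{Sc,SW}); we prove the form that we need.

\begin{lemma}\label{towers}
For every $n\in\omega$, we have $J_{n+2}J_{n+1}\cdots J_1=f_{\tau_n}$.
\end{lemma}

\begin{proof}
Let $\Phi\in T_r$ with $r\ge2$, and let $\vec\Psi$ stand for arguments
$\Psi_{r-1}\cdots\Psi_1$ with $\Psi_i\in T_i$. Extend the finite powers of
$\Phi$ to exponents below $\varepsilon_0$ by $\Phi^{\xi+1}=\Phi\circ\Phi^\xi$
and, at limits, $\Phi^\xi\vec\Psi m=\Phi^{\xi[m]}\vec\Psi m$. Then
$J_2^{\,\xi}J_1=f_\xi$, since the two sides satisfy the same recursion.

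Let $\eta=\omega^\rho\cdot l$ with $l\in\omega$. For limit
$\xi\le\omega^\rho$ we have $(\eta+\xi)[m]=\eta+\xi[m]$, so induction gives
$\Phi^{\eta+\xi}=\Phi^\xi\circ\Phi^\eta$ for all $\xi\le\omega^\rho$. In
particular, $(\Phi^{\omega^\rho})^l=\Phi^{\omega^\rho\cdot l}$ for all $l$.

Next, $J_{r+1}^{\,\rho}\Phi=\Phi^{\omega^\rho}$ by induction on $\rho$. For
$\rho=0$ both sides are $\Phi$. The limit case follows from
$\omega^\rho[m]=\omega^{\rho[m]}$, and the successor case from
\[
 J_{r+1}\Phi^{\omega^\rho}\vec\Psi m=(\Phi^{\omega^\rho})^{m+1}\vec\Psi m
 =\Phi^{\omega^\rho\cdot(m+1)}\vec\Psi m=\Phi^{\omega^{\rho+1}}\vec\Psi m.
\]
Using this identity $n$ times gives $J_{n+2}\cdots J_2=J_2^{\,\tau_n}$. Now
evaluate at $J_1$.
\end{proof}

\begin{corollary}\label{epsilon}
For all $m,n\in\omega$, we have $F(m+n+4)>f_{\tau_n}(m)$.
\end{corollary}

\begin{proof}
By \eqref{count}, $(\kappa_{m+2})$ supports $m$. By
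Proposition~\ref{iterators} and Lemma~\ref{support}(a), applied with
$(j^{[2]})^m$, the sequence $(\kappa_{m+2},\dots,\kappa_{m+i+2})$ supports
$J_i$ for every $i\ge1$. Hence $N(\kappa_{m+n+4})>J_{n+2}\cdots J_1m$, and
\eqref{count} and Lemma~\ref{towers} finish the proof.
\end{proof}

To compare this with the earlier bounds, recall three standard facts
\cite[Chapter~4]{SW}. Each $f_\xi$ is strictly increasing; $f_\eta$ dominates
$f_\xi$ when $\xi<\eta<\varepsilon_0$; and every provably total computable
function of Peano arithmetic is dominated by some $f_\xi$ with
$\xi<\varepsilon_0$. Given $1\le\xi<\varepsilon_0$, choose $n$ with
$\tau_n>\xi+1$. Since $f_1(m)=2m+1$, for all large $m$ we have
\[
 f_\xi(2m)<f_\xi(2m+1)\le f_\xi(f_\xi(m))\le f_{\xi+1}(m)
 <f_{\tau_n}(m)<F(2m)\le F(2m+1).
\]
So $F$ dominates every $f_\xi$ with $\xi<\varepsilon_0$, and Qi's theorem
follows.

Dougherty's estimates use the variant hierarchy $F_0(m)=m+1$,
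$F_{\xi+1}(m)=F_\xi^{\,m+1}(1)$, $F_\omega(m)=F_m(m)$. Comparing the recursions
gives $F_\xi(m)\le f_\xi(m)$ for $m\ge1$ and $\xi\le\omega+1$. Thus $F$
dominates $F_\omega$ and $F_{\omega+1}$. For all large $n$ this implies both of
his lower bounds on $F(n)$, namely $F_\omega(n-1)$ and
$F_{\omega+1}(\lfloor\log_3n\rfloor-1)$.

\section{Conclusion}

All of the lower bounds above come from Lemma~\ref{copy}, and so from
composition, monotonicity and the two rules \eqref{rules}. The freeness of the
algebra, its finite quotients and the Laver--Steel theorem play no part.

The argument also leaves a good deal unused. Whenever Lemma~\ref{copy} is
applied, the number of copies is read off at an image of $\kappa_2$, although
the lemma permits any $\delta$. It would be interesting to know whether other
choices give an equally short proof of bounds well beyond $\varepsilon_0$, or
of the large known bounds on $F(4)$.

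\end{document}
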